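\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=15cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\tcM}{\widetilde{\mathcal M}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{On the homology of fillings of contact hypersurfaces in subcritical Stein manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a contact hypersurface in a subcritical Stein manifold and $W$ a symplectically aspherical filling of $\Sigma$. Oancea and Viterbo proved that $H_*(\Sigma)\to H_*(W)$ is onto if $H_2(W,\Sigma)=0$ or $\pi_1(\Sigma)=1$. We give a short proof, valid for any coefficient ring, which uses no complex hypersurfaces, no positivity of intersections and no Floer homology. The theorem is read off from the exactness of the cup product with a single class of degree two. A table in Section~\ref{sec:summary} compares the argument with its predecessors.
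\end{abstract}

\section{Introduction}

Throughout, contact manifolds are closed, connected, co-oriented and of dimension $2n-1$, and their fillings are compact and connected. A symplectic manifold is called symplectically aspherical if every $2$-sphere in it has zero area.

By the theorem of Eliashberg, Floer and McDuff (\cite{McDuff}), a symplectically aspherical filling of the standard contact sphere is diffeomorphic to a ball. The main step is to show that such a filling is acyclic. Oancea and Viterbo (\cite{OV}, Theorem~2.6) extended this step to a contact hypersurface $\Sigma$ of any subcritical Stein manifold: if $W$ is a symplectically aspherical filling, and either $H_2(W,\Sigma)=0$ or $\Sigma$ is simply connected, then all the homology of $W$ comes from $\Sigma$.

The shortest proof known to us is that of Barth, Geiges and Zehmisch (\cite{BGZ}, Sections~2 and~3.3). Like the original one, it places $\Sigma$ in a product $N\times S^2$, replaces the interior of $\Sigma$ by $W$, and sweeps out the resulting manifold $V$ by holomorphic spheres. Both proofs then parametrize these spheres by their intersections with three hypersurfaces, and both rely on positivity of intersections. In \cite{BGZ} one goes on to delete a hypersurface, truncate the moduli space, compute the homology of the fillings of a larger contact manifold, and return to $W$ by a Mayer--Vietoris argument. Another approach, due to Zhou, goes through symplectic cohomology and its product (\cite{Zhou1}). See \cite{Zhou2} for a recent proof of the Eliashberg--Floer--McDuff theorem by Rabinowitz Floer homology, and for a list of the other known proofs.

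Does one need the hypersurfaces at all? We show that their common cohomology class is enough. The projection to $S^2$ can be deformed to a smooth map $V\to S^2$ which is constant on $W$. This gives a class $h\in H^2(V)$ with $h^2=0$ and $h|_W=0$, and we prove that
\[
\ker(h\,\cup)=\operatorname{im}(h\,\cup)\quad\text{in } H^*(V).
\]
The reason is that this identity holds on the family of holomorphic spheres, by the Leray--Hirsch theorem, and descends to $V$ along a map of degree one. Now a class supported in $W$ is killed by $h$. It is therefore divisible by $h$, and so it vanishes on $W$. This is the Poincar\'e dual of the theorem. Since no hypersurface has to be holomorphic, the almost complex structure is prescribed only at infinity, and the two a priori facts we need about spheres both follow from Stokes' theorem.

The family of spheres itself is not new: it goes back to \cite{Gromov} and \cite{McDuff}. We take from \cite{OV} the use of Cieliebak's splitting theorem and the exclusion of bubbles by minimality of area. We take from \cite{GZ} and \cite{BGZ} the idea of leaving $N$ non-compact and computing the degree at infinity, and from \cite{BGZ} the use of the transfer map. The Leray--Hirsch theorem was applied to families of holomorphic spheres by Ghiggini and Niederkr\"uger-Eid (\cite{GN}), in their work on fillings of real projective spaces. The identity above is also reminiscent of the cohomological splitting of Hamiltonian fibrations over $S^2$ (\cite{LMP}). Our contribution is to observe that this identity holds in $V$, and that it makes the remaining steps of the earlier proofs unnecessary.

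\section{The Oancea--Viterbo theorem revisited}

\noindent{\bf Conventions.} Unless coefficients are displayed, homology and cohomology are taken over a fixed, arbitrary commutative ring. We write $G=PSL(2,\C)$. A $J$-sphere is a $J$-holomorphic map defined on $S^2=\C P^1$. It is \emph{simple} if it is non-constant and not multiply covered, and \emph{regular} if its linearized Cauchy--Riemann operator is onto.

\begin{definition}
A \emph{contact embedding} of $(\Sigma,\xi)$ realizes $\Sigma$ as a hypersurface near which the symplectic form has a primitive restricting to a positive contact form for $\xi$. A \emph{filling} is a compact symplectic manifold with boundary $\Sigma$ having such a primitive, whose dual Liouville vector field points outwards.
\end{definition}

\begin{definition}
A Stein manifold of real dimension $2n$ is \emph{subcritical} if it carries an exhausting strictly plurisubharmonic Morse function $\psi$ without critical points of index $n$. Its symplectic form is $-dd^{\C}\psi$. Regular sublevel sets of $\psi$ are called \emph{subcritical Stein domains}.
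\end{definition}

This section is devoted to the following statement.

\begin{theorem}[Oancea--Viterbo]\label{thm:main}
Let $(\Sigma,\xi)$ have a contact embedding in a subcritical Stein manifold, and let $(W,\omega)$ be a symplectically aspherical filling of $(\Sigma,\xi)$. Suppose that
\begin{itemize}
\item[\rm(a)] $H_2(W,\Sigma;\R)=0$, or
\item[\rm(b)] $\Sigma$ is simply connected.
\end{itemize}
Then the inclusion induces a surjection $H_j(\Sigma)\to H_j(W)$ for every $j\ge0$.
\end{theorem}

\begin{remark}\label{rem:hyp}
If $H_2(W,\Sigma)$ vanishes over $\Z$ or over some field, then $H_2(W,\Sigma;\Z)$ is finite and (a) holds. Thus the theorem contains the statement in \cite{OV}, which is made over a field. Neither (a) nor (b) can hold when $\Sigma$ is a circle, so that $n\ge2$.
\end{remark}

We shall use two results from symplectic topology. The first is the starting point of \cite{OV} and \cite{BGZ} as well.

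\medskip
\noindent{\bf Splitting} (\cite{Cieliebak}; \cite{CE}, Section~14.4). \emph{The completion of a subcritical Stein domain is symplectomorphic to $N\times\C$, where $N$ is the completion of a Liouville domain.}

\medskip
The second is the basic theory of holomorphic spheres (\cite{MS}, Theorem~3.1.6, Remark~3.2.3, Theorem~5.3.1 and Section~6.1). Let $(V,\Omega)$ be a symplectic manifold of dimension $2n$ and $A\in H_2(V;\Z)$ a class of positive area. Almost complex structures are always compatible with $\Omega$.
\begin{itemize}
\item[(H1)] \emph{Given $J_0$ and a relatively compact open set $O$, there is a $J$, equal to $J_0$ outside $O$, such that all simple $J$-spheres meeting $O$ are regular.}
\item[(H2)] \emph{If all $J$-spheres in the class $A$ are simple and regular, they form an oriented manifold of dimension $2n+2c_1(A)$, on which $G$ acts freely and properly.}
\item[(H3)] \emph{If no non-constant $J$-sphere has area less than $\Omega(A)$, then the $J$-spheres in the class $A$ with image in a given compact set form a compact space modulo $G$.}
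\end{itemize}

We first treat a model situation, to which the theorem will be reduced at the end. Let $N_0$ be a connected Liouville domain of dimension $2n-2\ge2$, and let
\[
N=N_0\cup\big([1,\infty)\times\partial N_0\big)
\]
be its completion. The Liouville form $\lambda_N$ equals $r\theta$ on the end, where $r\in[1,\infty)$ and $\theta$ is a contact form on $\partial N_0$. Let $\sigma$ be an area form of total area $c>0$ on $S^2$, and let $D\subset S^2$ be a closed disc. Suppose that $\Sigma$ bounds a filling
\[
Z\subset\Int(N_0\times D)\subset(N\times S^2,\ d\lambda_N\oplus\sigma),
\]
and that $(W,\omega)$ is a filling as in Theorem~\ref{thm:main} which induces the same contact form on $\Sigma$ as $Z$ does. Gluing along the Liouville flows, we obtain a connected symplectic manifold $(V,\Omega)$, with
\[
V=Y\cup_\Sigma W,\qquad Y=(N\times S^2)\setminus\Int Z .
\]
Its end $U=[1,\infty)\times\partial N_0\times S^2$ is closed, and $O=V\setminus U$ is relatively compact. Fix a point $p_0\in N$ with $r(p_0)>1$ and let $A=[\{p_0\}\times S^2]\in H_2(V;\Z)$. Then $\Omega(A)=c$ and $c_1(A)=2$.

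Choose a smooth map $g:S^2\to S^2$ of degree one which is constant on $D$. The map $(p,z)\mapsto g(z)$ on $Y$ is constant near $\Sigma$, so it extends to a smooth map $\pi:V\to S^2$ which is constant on $W$. Let $h\in H^2(V;\Z)$ be the pull-back by $\pi$ of the positive generator. We have
\begin{equation}\label{eq:h}
h\cup h=0,\qquad h|_W=0,\qquad h(A)=1 .
\end{equation}
The image of $h$ over any other coefficient ring is also denoted by $h$.

The hypotheses on $W$ enter only through the next lemma.

\begin{lemma}\label{lem:area}
Every smooth map $u:S^2\to V$ has area in $c\,\Z$.
\end{lemma}

\begin{proof}
Since $g$ has degree one, $\sigma-g^*\sigma=d\mu$ for some $1$-form $\mu$ on $S^2$. Extend $\lambda_N+\mu$ from $Y$ to a $1$-form $\lambda$ on $V$. The closed form
\[
\eta=\Omega-\pi^*\sigma-d\lambda
\]
vanishes on $Y$ and equals $\omega-d\lambda$ on $W$. After a homotopy we may assume that $u$ is transverse to $\Sigma$. With $S=u^{-1}(W)$, Stokes' theorem gives
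\[
\int_{S^2}u^*\Omega=c\,\deg(\pi\circ u)+\int_S u^*\eta .
\]
We claim that the last integral is zero. As $\eta$ is closed and vanishes on $\Sigma$, the integral depends only on the class of $u|_S$ in $H_2(W,\Sigma;\R)$. This settles case (a). In case (b), each component of $S$ is a sphere with holes, and we fill in the holes by discs mapped to $\Sigma$. This does not change the integral, and it produces spheres in $W$. On these, $\omega-d\lambda$ integrates to zero by asphericity.
\end{proof}

On the end of $N$, let $X$ be the Reeb field of $\theta$, and choose $J_N$ with $J_N(r\partial_r)=X$ which restricts to a $d\theta$-compatible complex structure on $\ker\theta$. Extend $J_N\oplus i$ from $U$ to $V$, and let $J$ be the perturbation of this extension provided by (H1). Thus $J=J_N\oplus i$ on $U$. We call a $J$-sphere \emph{vertical} if it lies in a fibre $\{p\}\times S^2\subset U$.

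\begin{lemma}\label{lem:vertical}
A $J$-sphere $u$ which lies in $U$, or which meets $\{r>1\}$, is vertical.
\end{lemma}

\begin{proof}
If $u$ lies in $U$, its $N$-component is a holomorphic sphere in an exact symplectic manifold, hence is constant.

For the second case, take a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'>0$ on $(1,\infty)$. The form $\chi(r)\theta$ extends by zero to $V$; let $\beta$ be its differential. If the $N$-component of a vector $v$ tangent to $U$ is $s\,r\partial_r+tX+w$, with $w\in\ker\theta$, then
\[
\beta(v,Jv)=r\chi'(r)(s^2+t^2)+\chi(r)\,d\theta(w,J_Nw).
\]
So $u^*\beta\ge0$, while $\int_{S^2}u^*\beta=0$ by Stokes' theorem. Hence $u^*\beta=0$, and by the same formula the $N$-component of $u$ is locally constant on $u^{-1}\{r>1\}$. For $r(p)>1$ the set $u^{-1}(\{p\}\times S^2)$ is therefore both open and closed. It is non-empty for some such $p$, and is then the whole sphere.
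\end{proof}

\begin{lemma}\label{lem:family}
There are an oriented $2n$-manifold $E$, an $S^2$-bundle $q:E\to\cM$ and a proper map $\ev:E\to V$ of degree $\pm1$ which sends each fibre of $q$ to a sphere in the class $A$.
\end{lemma}

\begin{proof}
Let $\tcM$ be the space of $J$-spheres in the class $A$. They are simple, because $h(A)=1$. Those which meet $O$ are regular by the choice of $J$. The others are vertical by Lemma~\ref{lem:vertical}, so they have the form $z\mapsto(p,\varphi(z))$ with $\varphi$ holomorphic of degree $h(A)=1$, that is, $\varphi\in G$. Their linearized operator is the Dolbeault operator of $\mathcal O^{n-1}\oplus\mathcal O(2)$, which is onto. By (H2), $\tcM$ is an oriented manifold of dimension $2n+4$. We set
\[
\cM=\tcM/G,\qquad E=\tcM\times_G S^2,\qquad \ev[u,z]=u(z).
\]
Then $E$ is an $S^2$-bundle over $\cM$. It has dimension $2n$, and is oriented since $G$ is connected.

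The compact sets $V_\rho=V\setminus\{r>\rho\}$, $\rho\ge1$, exhaust $V$. By Lemma~\ref{lem:vertical}, a $J$-sphere meeting $V_\rho$ is contained in $V_\rho$. By Lemma~\ref{lem:area} and (H3), the set $\cM_\rho\subset\cM$ of such spheres is compact. Hence $\ev^{-1}(V_\rho)=q^{-1}(\cM_\rho)$ is compact, and $\ev$ is proper.

Finally, let $p$ be close to $p_0$. By Lemma~\ref{lem:vertical}, the elements of $\tcM$ passing through a point $(p,z)$ are exactly the parametrizations of $\{p\}\times S^2$ by elements of $G$. So $(p,z)$ has exactly one preimage in $E$. These points fill an open set, which contains a regular value by Sard's theorem. Thus $\deg\ev=\pm1$.
\end{proof}

The rest of the argument is topological.

\begin{proposition}\label{prop:exact}
If $a\in H^*(V)$ satisfies $a\cup h=0$, then $a=b\cup h$ for some $b\in H^*(V)$.
\end{proposition}

\begin{proof}
By \eqref{eq:h}, the class $\tilde h=\ev^*h$ has square zero and restricts to a generator of $H^2$ on each fibre of $q$. By the Leray--Hirsch theorem (\cite{Hatcher}, Theorem~4D.1), $H^*(E)$ is a free $H^*(\cM)$-module with basis $1,\tilde h$. Write
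\[
\ev^*a=q^*x+q^*y\cup\tilde h .
\]
Multiplying by $\tilde h$ gives $0=q^*x\cup\tilde h$, so $x=0$.

Since $\ev$ is a proper map of oriented manifolds of the same dimension, Poincar\'e duality with locally finite homology defines a transfer map $\ev_!:H^*(E)\to H^*(V)$. It is $H^*(V)$-linear and sends $1$ to $\deg\ev=\pm1$. Therefore
\[
\pm a=\ev_!(\ev^*a)=\ev_!(q^*y\cup\ev^*h)=\ev_!(q^*y)\cup h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the model situation. The hypersurface $\Sigma$ lies in a subcritical Stein domain, so by the splitting theorem it has a contact embedding in some $(N\times\C,\omega_0)$. Here $\dim N=2n-2\ge2$ by Remark~\ref{rem:hyp}. Since $H_{2n-1}(N\times\C;\Z/2)=0$, it bounds a compact domain $Z$.

This domain is a filling, as is well known (see \cite{GKZ}, Remark~2.1). Indeed, let $\lambda_0$ be a global primitive of $\omega_0$ and let $\alpha$ be the given primitive near $\Sigma$. As $\lambda_0-\alpha$ is closed and $n\ge2$, the form $(\lambda_0-\alpha)\wedge\omega_0^{n-1}$ is exact on $\Sigma$. Hence
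\[
\int_{\partial Z}\alpha\wedge(d\alpha)^{n-1}=\int_{\partial Z}\lambda_0\wedge\omega_0^{n-1}=\int_Z\omega_0^n>0,
\]
which says that the Liouville field of $\alpha$ points out of $Z$.

Choose $N_0$ and a disc $D\subset\C$ so large that $Z\subset\Int(N_0\times D)$, and embed $D$ symplectically in a sphere of larger area. After multiplying $\omega$ by a small constant, the contact forms induced on $\Sigma$ by $Z$ and $W$ satisfy $\alpha_Z=f\alpha_W$ with $f>1$. Attaching to $W$ the collar $\{1\le s\le f\}$ of the symplectization $d(s\alpha_W)$ makes them equal. Neither change affects the hypotheses or the conclusion, and we are now in the model situation.

Let $a\in H^k(W,\Sigma)$, and let $\bar a$ be its image under
\[
H^k(W,\Sigma)\cong H^k(V,Y)\longrightarrow H^k(V).
\]
The product $\bar a\cup h$ is the image of $a\cup h|_W$, which is zero. By Proposition~\ref{prop:exact} we have $\bar a=b\cup h$, and consequently $\bar a|_W=b|_W\cup h|_W=0$. But $\bar a|_W$ is the image of $a$ under $H^k(W,\Sigma)\to H^k(W)$. So this map vanishes for every $k$. By Poincar\'e--Lefschetz duality, $H_j(W)\to H_j(W,\Sigma)$ vanishes for every $j$, and the exact sequence of the pair shows that $H_j(\Sigma)\to H_j(W)$ is onto.
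\end{proof}

\begin{remark}
The proof applies as it stands to contact hypersurfaces in $N\times\C$ for any Liouville manifold $N$ of positive dimension. For related statements in this generality, see \cite{BGZ}, Section~2.6, and \cite{Zhou1}.
\end{remark}

\section{Summary}\label{sec:summary}

The three proofs by holomorphic spheres share the splitting theorem and the facts (H1)--(H3). The table lists what each of them needs in addition. It concerns Theorem~\ref{thm:main} only; the papers \cite{OV} and \cite{BGZ} contain many other results, which we do not reprove.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.3cm}|p{3.7cm}|p{4cm}|p{3cm}|}\hline
 & \textbf{Proof in \cite{OV}} & \textbf{Proof in \cite{BGZ}} & \textbf{This paper}\\ \hline
\emph{Ambient manifold} & $P\times S^2$, with $P$ projective, from the Lisca--Mati\'c theorem & $N\times S^2$ & $N\times S^2$\\ \hline
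\emph{Absence of bubbles} & Minimal area & Positivity of intersections, maximum principle, asphericity & Minimal area (Lemma~\ref{lem:area})\\ \hline
\emph{Degree one} & Positivity of intersections with a family of hyperplane sections, and a perturbation argument & Maximum principle at infinity & Stokes' theorem at infinity (Lemma~\ref{lem:vertical})\\ \hline
\emph{Parametrizing the spheres} & Three hypersurfaces & Three complex hypersurfaces and positivity of intersections & Not needed\\ \hline
\emph{Passage to $W$} & Degree map, K\"unneth formula, intersection numbers, Mayer--Vietoris & Deletion of a hypersurface, truncation, transfer, homology of a larger filling, Mayer--Vietoris & Leray--Hirsch and transfer (Proposition~\ref{prop:exact})\\ \hline
\end{tabular}
\end{center}

\end{document}
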